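\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Distinguishing orbits on subsets and symmetry groups of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group on a finite set $X$ is orbit closed if it is the symmetry group of a labeling of the subsets of $X$. It is a relation group if two labels suffice. Clote and Kranakis stated in 1991 that these notions coincide, and Kisielewicz showed that the Klein four-group is a counterexample. We prove that the statement is true for every group having an orbit of length not divisible by $4$. For every other choice of orbit lengths it fails, but three labels always suffice. We also prove that for functions over an alphabet of at least three letters the statement holds without exceptions.
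\end{abstract}

\section{Introduction}

The \emph{distinguishing number} of a group action is the least number of labels in a labeling preserved only by the elements acting trivially \cite{AC,Ty}. Grech and Kisielewicz \cite{GK20} computed it for all actions of the symmetric groups. Two features of their answer will reappear here. Parallel copies of an orbit multiply the number of available labels, and the quotient $S_4/K_4\cong S_3$ by the Klein four-group produces exceptions.

We consider the relative form of this problem for the action of $Sym(X)$ on the subsets of a finite set $X$, where the labeling has to cut $Sym(X)$ down to a prescribed subgroup. A group $G\leq Sym(X)$ is \emph{$k$-representable} if it is the group of all permutations preserving some labeling of the subsets of $X$ with at most $k$ labels. Such a $k$ exists if and only if $G$ is \emph{orbit closed}, that is, no larger group has the same orbits on subsets. The $2$-representable groups are called \emph{relation groups}. They are the symmetry groups of Boolean functions, or equivalently, the automorphism groups of hypergraphs.

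Clote and Kranakis \cite{CK} stated that every orbit closed group is a relation group. Kisielewicz \cite{Ki} showed that $K_4$ requires three labels, which raised the question of how much of the statement can be saved. Dalla Volta and Siemons \cite{DS} used regular sets to treat primitive groups and many imprimitive ones. They put forward certain wreath products as further exceptions, and asked for general conditions under which an orbit closed imprimitive group is a relation group. Grech and Kisielewicz treated abelian groups \cite{GK14} and simple groups \cite{GK23}, and conjectured that there are only a few exceptions.

Our main result applies to arbitrary permutation groups.

\begin{Theorem}\label{main}
Let $G$ be an orbit closed permutation group on a finite set.
\begin{enumerate}
\item If $G$ has an orbit whose length is not divisible by $4$, then $G$ is a relation group.
\item In every case, $G$ is $3$-representable.
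\end{enumerate}
Conversely, for any positive multiples $n_1,\ldots,n_r$ of $4$, there is an orbit closed group with orbit lengths $n_1,\ldots,n_r$ that is not a relation group.
\end{Theorem}

Thus the statement of Clote and Kranakis is true in degree $n$ exactly when $4\nmid n$. It is also true for all groups of odd order and for all groups with a fixed point. Applying the theorem to the largest group with the same orbits on subsets as $G$, we get a bound on distinguishing numbers.

\begin{Corollary}
If $G\unlhd N\leq Sym(X)$, then the action of $N$ on the set of $G$-orbits of subsets of $X$ has distinguishing number at most $3$. It is at most $2$ if $G$ has an orbit on $X$ of length not divisible by $4$.
\end{Corollary}

Symmetry groups of functions over larger alphabets were studied by Horv\'ath, Makay, P\"oschel and Waldhauser \cite{HMPW}. Here the exceptions disappear.

\begin{Theorem}\label{main2}
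Let $q\geq 3$. The symmetry group of any function on $\{1,\ldots,q\}^X$ is the symmetry group of a two-valued function on $\{1,\ldots,q\}^X$.
\end{Theorem}

The proofs rest on the following fact. If $G\leq H$ first have different orbits on sets of size $j$, then the number of $G$-orbits in an $H$-orbit of $j$-sets is bounded in terms of $|X|-2j$ alone. The sets of larger size then leave enough room to tell these orbits apart. The classification of finite simple groups enters through \cite{Ma}, \cite{Se}, and the lists of multiply homogeneous groups and of primitive groups of small degree.

Section~\ref{s:cr} contains elementary counting lemmas. The bound is proved for primitive groups in Section~\ref{s:pr} and in general in Section~\ref{s:wi}. Sections~\ref{s:ma} and~\ref{s:al} contain the constructions of labelings. The groups requiring three labels are given in Section~\ref{s:ex}.

\section{Critical sets}\label{s:cr}

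In Sections~\ref{s:cr}--\ref{s:wi}, $H$ is a finite group acting, not necessarily faithfully, on a set $X$ of $n$ points, and $G\leq H$. By $H_U$ we denote the setwise stabilizer of $U\subseteq X$. The $G$-orbits contained in $U^H$ are the \emph{classes} of $U$, and their number is the \emph{width} of $U$. We say that $U$ \emph{splits} if its width exceeds $1$.

The classes correspond to the double cosets of $H_U$ and $G$, and so to the orbits of $H_U$ on the coset space $Y$ of $G$ in $H$. Corresponding orbits have proportional sizes. Thus $U$ does not split if and only if $H_U$ is transitive on $Y$, and in this case $|H:G|$ divides $|H_U|$. If $L\leq H$ is transitive on $Y$, then $Y$ is also the coset space of $L\cap G$ in $L$. Splitting \emph{for $L$} always refers to this pair of groups.

A set $S$ is \emph{critical} if it splits and no set of smaller size does. For a critical set we write $j=|S|$, we denote its width by $w$, and we call $d=n-2j$ its \emph{defect}. Complementary sets have the same stabilizer, so $d\geq0$.

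\begin{Lemma}\label{l:up}
Let $j\leq i\leq n-j$. For a real function $F$ on $j$-sets, define a function on $i$-sets by $F^{(i)}(V)=\sum_{U\subseteq V}F(U)$. Then the map $F\mapsto F^{(i)}$ is injective. Consequently, if no $i$-set splits, then no $j$-set splits.
\end{Lemma}

The injectivity is due to Gottlieb \cite{Go} and Kantor \cite{Ka1}. The consequence, due to Siemons \cite{Si}, follows by taking for $F$ the characteristic function of a $G$-orbit.

The last part of the next lemma refines a counting argument known from edge reconstruction (cf.\ \cite{Mu}).

\begin{Lemma}\label{l:cr}
Let $S$ be critical.
\begin{enumerate}
\item If $|U|<j$, then the proportion of members containing $U$ is the same in all classes of $S$.
\item If $y\in S$ and $T=S\setminus\{y\}$, then each class contains a set $T\cup\{x\}$ with $x\in y^{H_T}$. In particular, $w\leq |y^{H_T}|\leq n-j+1$.
\item If $d=0$ and $w\geq3$, then $j$ is even.
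\item If $w\geq 3$, then each class has at least $v_j$ members, where $v_1=1$ and $v_i=\lceil m_iv_{i-1}/i\rceil$. Here $m_i=\max(w+i-1,2i)$ for even $i$, and $m_i=\max(w+i-1,2i+1)$ for odd $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $U^G=U^H$. By double counting, the proportion in (1) equals the proportion of members of $U^H$ contained in $S$. Part (2) follows from $H=H_TG$.

By a \emph{system of rank $i$} we mean $w\geq3$ disjoint nonempty families of $i$-sets with positive weights, such that for each $U$ with $|U|<i$ the members containing $U$ have the same total weight in all families. By (1), the classes form a system of rank $j$.

We claim that a system of rank $i$ covers at least $m_i$ points. Let $V$ belong to the first family. An $(i-1)$-subset of $V$ lies in a member of each family, which gives $w+i-1$ points. Let $F$ be the weight function of the first family minus that of another one. By inclusion and exclusion,
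$$\sum_{V'\cap V=\emptyset}F(V')=\sum_{U\subseteq V}(-1)^{|U|}\sum_{V'\supseteq U}F(V')=(-1)^iF(V)\neq0.$$
So at least $2i$ points are covered. If there are exactly $2i$ and $i$ is odd, then the complement of $V$ belongs to every family but the first, which is impossible for $w\geq3$. This proves the claim and (3).

For $i\geq2$, take the members containing a given covered point and delete that point. They form a system of rank $i-1$. Counting incidences, we get (4) by induction.
\end{proof}

\section{Primitive groups}\label{s:pr}

For a critical set we put
$$\rho=\left\{\begin{array}{ll} d/2-1, & \textrm{if } n\equiv2 \pmod 4 \textrm{ and } d>0,\\ \lfloor d/2\rfloor, & \textrm{otherwise.}\end{array}\right.$$
Thus $d\leq2\rho+2$, with equality only in the first case.

We use the tables of primitive groups in \cite[Appendix B]{DM} and \cite{RD}. We also use the fact that the $4$-homogeneous groups of degree $n\geq11$ not containing $A_n$ are $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$ and $P\Gamma L(2,32)$ (see \cite{DM,Ka2}).

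\begin{Lemma}\label{l:pr}
If $H$ is primitive and $(n,d)\neq(6,2)$, then every critical set has $w\leq\binom{\rho+3}{2}$.
\end{Lemma}

\begin{proof}
We may assume that $H$ acts faithfully. Suppose that $w>\binom{\rho+3}{2}$, so that $|H:G|\geq w\geq4$. By Lemma~\ref{l:cr}(2),
\begin{equation}\label{e:j}
j\geq w-d-1\geq(\rho^2+\rho+2)/2.
\end{equation}
For $i<j$, if $H$ is $i$-homogeneous, then so is $G$. If $j\geq3$, then $G$ is primitive, since a partition preserved by $G$ gives a $G$-invariant, and hence $H$-invariant, graph.

\smallskip
\emph{Step 1}. Let $n\geq15$. By (\ref{e:j}), we have $j\geq6$, except when $n=15$, $j=5$ and $\rho=2$. If $\rho=0$, then $j\geq7$. If $H\geq A_n$, then $G$ is $(j-1)$-homogeneous and not $j$-homogeneous. This gives $n\geq23$ and $j\leq6$, contrary to (\ref{e:j}). So $H$ does not contain $A_n$.

For $\rho=0,1,2$, Lemma~\ref{l:cr}(4) gives $v_7\geq133$, $v_5\geq66$ and $v_4\geq91$, respectively. For $\rho\geq3$ we have $m_i\geq4i$ whenever $i\leq\rho+2$, so $v_{\rho+2}\geq4^{\rho+1}$; also $j\geq\rho+2$. Since $v_i\geq2v_{i-1}$, in all cases
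$$|G|\geq v_j\geq2^{\mu}\quad\textrm{and}\quad |H|\geq2^{\mu+2},\qquad\textrm{where } \mu=j+\rho.$$
By Lemma~\ref{l:cr}(3), $\mu=n/2-1$ if $n\equiv2\pmod4$, and otherwise $\mu=\lfloor n/2\rfloor$.

By Mar\'oti's theorem \cite[Theorem 1.1]{Ma}, $H$ is a Mathieu group, or $|H|<n^{1+\lfloor\log_2n\rfloor}$, or $A_m^r\leq H\leq S_m\wr S_r$ with $n=\binom mk^r$. In the last case $n\geq\binom m2$ if $r=1$, and $n\geq m^r$ otherwise. For $n\geq100$ these bounds give $|H|<2^{n/2}$. Hence $n<100$.

The tables now show that $H$ is affine of degree $16$, $27$, $32$ or $64$, or has one of the following socles (degrees in brackets):
\begin{quote}
$A_6,A_7,A_8$ [15]; $PSL(2,n-1)$ [17, 18, 20, 26]; $A_7$, $PSL(3,4)$ [21]; $M_n$ [22, 23, 24]; $A_5^2$ [25]; $PSU(4,2)$ [27]; $Sp(6,2)$ [28, 36]; $PSL(3,5)$, $PSL(5,2)$ [31]; $PSL(4,3)$ [40]; $PSL(6,2)$ [63].
\end{quote}
For $n\neq16$, those among these groups with a primitive subgroup $G$ of index at least $4$ and order at least $2^\mu$ are listed in Table~\ref{t:1}.

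\begin{table}[ht]
\caption{The pairs remaining for $n\geq15$, $n\neq16$.}\label{t:1}
\begin{tabular}{|c|l|l|}
\hline
$n$ & $H$ & $G$\\ \hline
15 & $A_7$, $PSL(4,2)$ & $A_6$, $S_6$, $A_7$\\
17 & $P\Gamma L(2,16)$ & $PSL(2,16)$\\
21 & $P\Gamma L(3,4)$ & $PSL(3,4)$\\
24 & $M_{24}$ & $PSL(2,23)$\\
25 & $S_5\wr S_2$ & of index $4$\\
26 & $P\Gamma L(2,25)$ & $PSL(2,25)$\\
28 & $Sp(6,2)$ & $A_8$, $S_8$\\ \hline
\end{tabular}
\end{table}

For $n=24,26,28$, the group $H$ is $i$-homogeneous and $G$ is not, with $i=5,3,2$, respectively. For $n=15$, the same argument leaves only $A_7<PSL(4,2)$, of index $8$. Then $\rho\leq1$ and $j\geq6$. But a projective frame is a $5$-set with stabilizer $S_5$, which has no subgroup of index $8$. So a frame splits, a contradiction.

For $n=17$, the groups have three and two orbits on $4$-sets. For $n=21$ and $n=25$ we have $w\leq6$, so $\rho=0$ and $j\geq10$. In the first case the hyperovals, of size $6$, form one $H$-orbit and three $G$-orbits. In the second case $X$ is the edge set of $K_{5,5}$. A Hamiltonian path has $9$ edges and a stabilizer of order $2$, so it splits.

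\smallskip
\emph{Step 2}. Let $n=16$. Then $H=E\rtimes H_0$, where $E$ is the translation group and $H_0\leq GL(4,2)$ is irreducible of order at least $64$. An affinely independent $5$-set has stabilizer $S_5$ in $AGL(4,2)$. So $|H:G|$ divides $120$.

If $H_0$ is $A_7$ or $A_8$, then $G$ is $3$-homogeneous. This leaves $G=E\rtimes A_7$ and $H=AGL(4,2)$, which is impossible since $S_5$ has no subgroup of index $8$. If $H=S_4\wr S_2$, then $|G|\geq256$ gives $w=4$ and $j=8$, while a Hamiltonian path in $K_{4,4}$ splits.

Otherwise $H_0$ is one of $S_5$, $GL(2,4)$, $\Gamma L(2,4)$, $A_6$, $S_6$, and has at most $40$ subgroups of order $3$. A subgroup of order $3$ of $H$ that fixes a $5$-set has exactly four fixed points, and fixes $24$ such sets. There are at most $4\cdot 40$ such subgroups, and $160\cdot24<\binom{16}5$. So some $5$-set has a stabilizer of order prime to $3$. Also, no element of order $5$ fixes a $2$-set. Hence $|H:G|$ divides $8$.

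Now $H$ has a normal subgroup $N=E\rtimes N_0$ of index dividing $6$, where $N_0$ is an irreducible $A_5$ or $A_6$. The index of $G\cap N$ in $N$ divides $8$, so $G\cap N$ maps onto $N_0$ and meets $E$ nontrivially. Therefore $G\geq N$ and $|H:G|\leq2$, a contradiction.

\smallskip
\emph{Step 3}. Let $n\leq14$. By Lemma~\ref{l:cr}(2) and (3), the possibilities are as follows.
$$\begin{array}{c|ccccccccc}
n&5&7&8&9&10&11&12&13&14\\ \hline
j&2&3&4&3,4&3,4&4,5&5,6&5,6&4,5,6
\end{array}$$
The case $n=5$ is impossible, since $4v_2\geq12>\binom52$. In the other degrees, primitive groups $G<H$ that have the same orbits on pairs and are not $2$-homogeneous satisfy $|H:G|=2$. So $G$ is $2$-homogeneous.

For $n=7$, $G$ contains the Frobenius group of order $21$, which has three orbits on $3$-sets. For $n=8$, it contains $AGL(1,8)$ or $PSL(2,7)$, which have two and three orbits on $4$-sets. Thus $w\leq3$ in both cases.

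For $n=9$, $G$ does not contain $PSL(2,8)$, which is transitive on sets of each size. So it contains a sharply $2$-transitive affine group. Such a group is transitive on the lines, on the $72$ triangles, and on the $72$ sets consisting of a line and one more point. Hence $j=4$, $H$ is affine, and $S^H$ lies among the remaining $54$ sets of size $4$. But $4v_4\geq56$.

For $n=10$, $G$ contains $PSL(2,9)$, which has two orbits on $3$-sets. So $j=4$. If $G$ is $3$-homogeneous, then it contains $PGL(2,9)$ or $M_{10}$, and has at most three orbits on $4$-sets. Otherwise $H\leq P\Sigma L(2,9)$ and $|H:G|\leq2$.

Let $11\leq n\leq14$. If $H\geq A_n$, then $G$ is $M_{11}$, $M_{12}$ or $PGL(2,13)$, with $j=5,6,4$, respectively, and has at most three orbits on $j$-sets. The other inclusions of index at least $4$ are $11{:}5<PSL(2,11)<M_{11}$ in degree $11$, and $PSL(2,11)<M_{12}$ and $M_{11}<M_{12}$ in degree $12$. The three groups of degree $11$ have $3$, $2$ and $1$ orbits on $3$-sets. Of the three groups of degree $12$, only $M_{12}$ is $4$-homogeneous. This excludes all cases.
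\end{proof}

\section{The width of a critical set}\label{s:wi}

Put $g(d)=\binom{\lfloor d/2\rfloor+3}{2}$. We call a critical set \emph{special} if $d=2$, $w=4$, and its classes are not all of the same size.

\begin{Theorem}\label{width}
Let $S$ be a critical set.
\begin{enumerate}
\item We have $w\leq g(d)$. In particular, $w\leq3$ if $d=0$.
\item If $d>0$, and $H$ is intransitive or $4\nmid n$, then $w\leq g(d-1)$ or $S$ is special.
\item If $d=0$ and $w=3$, then all orbits of $H$ on $X$ have length divisible by $4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $n$. By a \emph{reduction} we mean a subgroup $L\leq H$, transitive on $Y$ and acting on a set of fewer than $n$ points, together with a set $V$ that is critical for $L$ and satisfies $L_V\leq H_S$. The width of $V$ is at least $w$. So if $V$ has defect $d'$, then $w\leq g(d')$ by induction.

\smallskip
\emph{Step 1}. Let $H$ be intransitive. For an orbit $\Delta$ meeting $S$, let $L=H_{S\setminus\Delta}$ act on $\Delta$. Then $L_V=H_{(S\setminus\Delta)\cup V}$ for all $V\subseteq\Delta$. Hence $S\cap\Delta$ gives a reduction of width $w$ and defect $d_\Delta=|\Delta|-2|S\cap\Delta|\geq0$.

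The numbers $d_\Delta$, taken over all orbits, sum to $d$, and they are positive for the orbits disjoint from $S$. So some reduction has defect at most $d$, and at most $d-1$ if $d>0$. This proves (1) and (2). If $d=0$, then every orbit gives a reduction of defect $0$, and (3) follows from Lemma~\ref{l:cr}(3).

\smallskip
\emph{Step 2}. From now on $H$ is transitive, so (3) holds by Lemma~\ref{l:cr}(3). For (1) and (2) it suffices to assume that $w>\binom{\rho+3}2$ and prove that $S$ is special.

Let first $n=6$ and $d=2$. Then $G$ is transitive and has at least four orbits on pairs. These are regular graphs whose valencies sum to $5$, so three of them are perfect matchings. A point stabilizer in $G$ therefore fixes four points, and hence all six. Thus $G$ induces the regular group $S_3$, its orbits on pairs have sizes $3,3,3,6$, and $S$ is special.

In the other cases, by Lemma~\ref{l:pr}, $H$ preserves a partition into blocks of size $b$, with $1<b<n$. Our assumption on $w$ implies that
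\begin{equation}\label{e:red}
\textrm{every reduction has defect } d'\geq2\rho+2\geq\max(2,d).
\end{equation}
We say that $a$ \emph{occurs} if $|S\cap B|=a$ for some block $B$. There are two kinds of reductions.

(A) Suppose that $|S\cap B|=a$, where $1\leq a\leq b/2$, and that $a-1$ does not occur. Let $L=H_B\cap H_{S\setminus B}$ act on $B$. If $V\subseteq B$ and $|V|=a-1$, then $B$ is the only block meeting $(S\setminus B)\cup V$ in $a-1$ points. So $L_V$ is the stabilizer of this set in $H$, and is transitive on $Y$. By Lemma~\ref{l:up}, no subset of $B$ of size less than $a$ splits for $L$. Hence $S\cap B$ gives a reduction of defect $b-2a$.

(B) For $a>b/2$, let $Z_a$ be the set of blocks meeting $S$ in $a$ or $b-a$ points, and let $V_a$ consist of those meeting it in $a$ points. For $V\subseteq Z_a$, form $S(V)$ by complementing $S$ inside some blocks of $Z_a$, so that $a$ points are taken in the blocks of $V$ and $b-a$ in the other blocks of $Z_a$. Then $S(V_a)=S$, and $|S(V)|$ increases strictly with $|V|$.

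The group $L=H_{S(\emptyset)}$ acts on $Z_a$. A permutation in $H$ preserving $S(V)$ preserves $Z_a$ and $V$, so $H_{S(V)}=L_V$. Hence, if $a$ occurs, $V_a$ gives a reduction of defect $|Z_a|-2|V_a|$.

\smallskip
\emph{Step 3}. We have
$$d=\sum_B(b-2|S\cap B|)=\sum_{a>b/2}(2a-b)(|Z_a|-2|V_a|),$$
and by (B) all terms of the last sum are nonnegative. Suppose that some $a>b/2$ occurs. By (\ref{e:red}), $2a-b=1$, and $Z_{a'}$ is empty for all $a'\neq a$. So all blocks meet $S$ in $(b\pm1)/2$ points, and the smaller value occurs. Now (A) gives a reduction of defect $1$, contrary to (\ref{e:red}). Therefore $|S\cap B|\leq b/2$ for all $B$.

Suppose that (A) applies to a block $B$. By (\ref{e:red}), $b-2|S\cap B|=d=2\rho+2$, and all other blocks meet $S$ in $b/2$ points. In particular, $n\equiv2\pmod4$, and so $b\equiv2\pmod4$. Since (A) cannot apply with $a=b/2$, the value $b/2-1$ occurs, whence $d=2$. By part (2) of the induction hypothesis, $S\cap B$ is special for $L$. As $L_{S\cap B}=H_S$, the set $S$ is special too.

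\smallskip
\emph{Step 4}. If (A) does not apply, then both $0$ and $1$ occur. Let $e\geq1$ blocks be disjoint from $S$, and let $y$ be the only point of $S$ in its block. Then $d\geq eb+b-2$. By Lemma~\ref{l:cr}(2),
$$w\leq|y^{H_{S\setminus\{y\}}}|\leq(e+1)b\leq d+2\leq2\rho+4.$$
This forces $\rho=0$, $w=4$, $d=2$, $b=2$, $e=1$ and $n\equiv2\pmod4$. So each member of $O=S^H$ misses one block and has one point in each of the others. By Lemma~\ref{l:cr}(2), exchanging any of its points for the other point of the same block gives a member of a different class.

Suppose that the four classes have equal sizes. Let $F$ be $3$ on one class, $-1$ on the other three, and $0$ on the remaining $j$-sets. Expanding the squares gives the identity
$$\sum_{|V|=j+1}\Big(\sum_{U\subset V}F(U)\Big)^2-\sum_{|T|=j-1}\Big(\sum_{U\supset T}F(U)\Big)^2=d\sum_UF(U)^2=6|O|.$$
The second sum vanishes by Lemma~\ref{l:cr}(1). There are $j|O|/2$ sets $V$ obtained from a member of $O$ by completing one of the blocks it meets. Each contains exactly two members of $O$, from different classes, and contributes $4$ to the first sum. Hence $j\leq3$. This gives $n=6$, the case settled in Step 2.
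\end{proof}

\section{Proof of the main result}\label{s:ma}

Let $G\leq Sym(X)$ be arbitrary, and let $\PP$ be the family of subsets of $X$ of size less than $n/2$. We construct a labeling along a chain of overgroups of $G$, permuting the labels on whole orbits at each stage. A similar device is used for distinguishing partitions of imprimitive groups (see, e.g., \cite{HP}).

\begin{Lemma}\label{l:low}
There is a $G$-invariant labeling of $\PP$ with at most $8$ labels such that every permutation preserving it preserves all $G$-orbits on $\PP$. Four labels suffice if $G$ has an orbit of length not divisible by $4$ and is not the trivial group of degree $4$.
\end{Lemma}

\begin{proof}
Let $k=8$ or $k=4$, according to the case. Given a $k$-labeling and a family $R\subseteq\PP$, let $z(R)\in\Z^k$ count the members of $R$ with each label. For $G\leq K\leq Sym(X)$, we call a $G$-invariant $k$-labeling \emph{good for $K$} if
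\begin{enumerate}
\item[(a)] every element of $K$ preserving it preserves all $G$-orbits on $\PP$, and
\item[(b)] the vector $z(R)$ is nonconstant for every $K$-orbit $R\subseteq\PP$.
\end{enumerate}
We show by induction on $|K|$ that such a labeling exists. The case $K=Sym(X)$ gives the lemma.

If $K$ and $G$ have the same orbits on $\PP$, a constant labeling is good. Otherwise take a critical set $S\in\PP$ for the pair $G\leq K$, with classes $A_1,\ldots,A_w$, and put $O=S^K$. The elements of $K$ preserving every $A_s$ form a proper subgroup $K'\geq G$. Take a labeling good for $K'$.

We may apply a permutation $\pi_R\in S_k$ to the labels on each $K'$-orbit $R$, and the labeling remains good for $K'$. It suffices to choose the $\pi_R$ so that (b) holds for $K$ and every element of $K$ preserving the new labeling lies in $K'$.

\smallskip
\emph{Step 1}. There are $\ell=\lfloor(d-1)/2\rfloor$ integers $i$ with $j<i<n/2$. By Theorem~\ref{width}(1), $w\leq\binom{\ell+4}2$. For $k=4$ we claim that $w\leq g(d-1)=\binom{\ell+3}2$ or $S$ is special. This is Theorem~\ref{width}(2), unless $4\mid n$ and $K$ is transitive. In that case $G$ is intransitive, so $j=1$. Then $w\leq n\leq g(n-3)$ for $n\geq8$, and $w\leq3$ for $n=4$ because $G$ is nontrivial.

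Each $A_s$ is a $K'$-orbit carrying a single label, which we may choose freely. If $S$ is special, give the four classes distinct labels. Otherwise divide the classes into $k$ groups, possibly empty, with cardinalities as nearly equal as possible without all being equal. Put the largest classes in a largest group, and give each group its own label. In both cases $z(O)$ is nonconstant.

Let $p$ be the number of pairs of classes with the same label. For special $S$ we have $p=0$. Otherwise the squares of the cardinalities of the groups sum to at most $w^2/k+2$, so $p\leq(w^2/k-w+2)/2$. We obtain
\begin{equation}\label{e:p}
p<(k-1)^\ell.
\end{equation}
Indeed, for $k=4$ and $\ell=0,1,2,3$ we get $p\leq0,2,8,21$, and for $\ell\geq4$ we have $w^2/8<3^\ell$. For $k=8$ we get $p=0$ if $\ell=0$, and $w^2/16<7^\ell$ if $\ell\geq1$.

\smallskip
\emph{Step 2}. On each $K$-orbit $Q\neq O$, independently, choose the permutations $\pi_R$ with $R\subseteq Q$ uniformly at random, subject to the condition that the new vector $z(Q)$ is nonconstant. A nonconstant vector has at least $k$ images under $S_k$. So for an unrestricted choice this condition fails with probability at most $1/k$, as we see by fixing all $\pi_R$ but one.

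For $j<i<n/2$ and $U\in O$, let $\sigma_i(U)\in\Z^k$ count the $i$-sets containing $U$ with each new label. This vector is constant on each class. For $s\neq t$, let $F$ be $1/|A_s|$ on $A_s$, $-1/|A_t|$ on $A_t$, and $0$ elsewhere. The function $F^{(i)}$ has a constant value $\alpha_R$ on each $K'$-orbit $R$ of $i$-sets. Averaging $\sigma_i$ over the two classes gives
$$\sigma_i(A_s)-\sigma_i(A_t)=\sum_R\alpha_R\,\pi_R(z(R)),$$
where $z(R)$ refers to the old labeling.

By Lemma~\ref{l:up}, some $\alpha_R$ is nonzero. Fix all choices outside the $K$-orbit containing this $R$. For an unrestricted choice on that orbit, the sum vanishes with probability at most $1/k$. For our restricted choice the probability is therefore at most $(1/k)/(1-1/k)=1/(k-1)$.

The choices for different $i$ are independent. By (\ref{e:p}), there is a choice for which any two classes differ in their labels or in some $\sigma_i$. An element of $K$ preserving this labeling preserves $O$ and all the functions $\sigma_i$, so it lies in $K'$.
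\end{proof}

\begin{Lemma}\label{l:mid}
If $n$ is even, there is a $G$-invariant labeling of the $n/2$-subsets with at most $3$ labels, such that every permutation preserving both this labeling and all $G$-orbits on $\PP$ preserves all $G$-orbits on subsets. Two labels suffice if $G$ has an orbit of length not divisible by $4$.
\end{Lemma}

\begin{proof}
Let $K$ be the group of permutations preserving all $G$-orbits on $\PP$. A set that splits for the pair $G\leq K$ is critical of defect $0$, so its width is at most $3$ by Theorem~\ref{width}(1). For $n>2$ the groups $K$ and $G$ have the same orbits on $X$. So, under the additional assumption, the width is at most $2$ by Theorem~\ref{width}(3). Give distinct labels to the classes within each $K$-orbit.
\end{proof}

\textit{Proof of Theorem~\ref{main}}, (1) and (2). The trivial group of degree $4$ is the automorphism group of a maximal chain of subsets, so we may exclude it. Write the label of each $U\in\PP$ from Lemma~\ref{l:low} as a pair $(\varphi(U),\varphi(X\setminus U))$. This needs two values of $\varphi$ if there are $4$ labels, and three values if there are $8$. On the $n/2$-subsets define $\varphi$ by Lemma~\ref{l:mid}. Then $\varphi$ is $G$-invariant, and every permutation preserving it preserves all $G$-orbits on subsets. As $G$ is orbit closed, such a permutation belongs to $G$. \hfill$\Box$

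\section{Larger alphabets}\label{s:al}

By a \emph{triple} we mean a map $x:X\to\Z_3$, or equivalently, an ordered partition of $X$ into three possibly empty parts. Its \emph{type} is the vector of the sizes of the parts, and $x$ is \emph{even} if these sizes are equal. To \emph{shift} $x$ on a subset is to add a constant to its values there. Splitting and width are defined for triples as for sets.

\begin{Lemma}\label{l:tr}
Let $G\leq H$ act on $X$. If only even triples split, then every triple has width at most $2$.
\end{Lemma}

\begin{proof}
We use induction on $n$. Let $x$ be a triple that splits. When $H$ is not primitive, we find a subgroup $L$ acting on a smaller nonempty set $Z$, and a map $z\mapsto x(z)$ from triples on $Z$ to triples on $X$, with two properties. First, if $z$ is uneven, then $x(z)$ is uneven and $H_{x(z)}=L_z$. Second, $L_{z_0}\leq H_x$ for some $z_0$. The induction hypothesis for $L$ then bounds the width of $x$.

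If $H$ is intransitive, let $Z$ be an orbit. Shifting $x$ on $Z$ does not change its stabilizer, so the result is again even. Hence $x$ is even both on $Z$ and outside $Z$. Let $L$ be the stabilizer of the restriction of $x$ to $X\setminus Z$, and let $x(z)$ agree with $z$ on $Z$ and with $x$ elsewhere.

If $H$ is imprimitive and $x$ is even on every block, let $Z$ be a block. Let $L$ be the stabilizer of $Z$ and of the restriction of $x$ to $X\setminus Z$, and define $x(z)$ as before. For uneven $z$, the block $Z$ is the only one on which $x(z)$ is uneven, so $H_{x(z)}=L_z$.

Suppose next that $x$ has a nonconstant type $v$ on some block. Let $Z$ be the set of blocks on which its type is a cyclic shift of $v$. For $z:Z\to\Z_3$, form $x(z)$ by shifting $x$ on each $B\in Z$ so that the type there becomes $v$ shifted by $z(B)$. Then $x=x(z_0)$ for some $z_0$, and $H_{x(z)}=L_z$ for $L=H_{x(0)}$.

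Since $x(z_0+1)$ has the same stabilizer as $x$, it is even. So $x$ is even outside the union of the blocks in $Z$. On this union, the type of $x(z)$ is the convolution of $v$ with the type of $z$. A real vector $u$ is constant if and only if $u_0+u_1\omega+u_2\omega^2=0$, where $\omega=e^{2\pi i/3}$. Hence $x(z)$ is even only if $z$ is even.

Finally, let $H$ be primitive and faithful. Here $3\mid n$, and no subset splits, so $G$ is primitive too. By Seress's classification of primitive groups with the same orbits on subsets \cite{Se} (see \cite[Section 2]{HMPW}), $|H:G|\leq2$, or $n=6$ and $G=PGL(2,5)$, or $n=9$ and $PSL(2,8)\leq G\leq P\Gamma L(2,8)$. The group $PGL(2,5)$ has two orbits on even triples, of sizes $30$ and $60$.

For $n=9$, consider the $1260$ triples of type $(2,3,4)$. As $5\nmid|G|$, the group $G$ is not transitive on them, so $H$ does not contain $A_9$. Thus $H=P\Gamma L(2,8)$ and $|H:G|=3$, and each of these triples is fixed by a subgroup of order $3$. Such a subgroup has three fixed points and fixes $6$ of the triples. There are only $\binom93=84$ such subgroups, and $84\cdot6<1260$, a contradiction.
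\end{proof}

\textit{Proof of Theorem~\ref{main2}}. Given $G\leq Sym(X)$, we construct a $G$-invariant two-valued function $\varphi$ on $\{1,\ldots,q\}^X$ such that every permutation preserving $\varphi$ preserves all $G$-orbits on inputs.

Let $q=3$. For $C\subseteq X$, apply Lemmas~\ref{l:low} and~\ref{l:mid} to $G_C$ acting on $X\setminus C$. Do this for one $C$ in each $G$-orbit, and transfer the labelings by $G$. We get labels $c_C(U)$, each consisting of three bits, for all $U\subseteq X\setminus C$ with $|U|\leq|X\setminus C|/2$.

For each uneven triple $(C,U,V)$ with $|C|\leq|U|\leq|V|$, let the three bits of $c_C(U)$ be the values of $\varphi$ on the three cyclic shifts of $(C,U,V)$. No two such triples are cyclic shifts of each other, so this is well defined. On the other uneven triples put $\varphi=0$.

Let $h$ preserve these values. We show by induction on $|C|$ that $h$ preserves the $G$-orbit of each such triple. We have $C^h\in C^G$; for $C\neq\emptyset$ this is the induction hypothesis for $(\emptyset,C,X\setminus C)$. So we may assume that $C^h=C$. Then $h$ preserves $c_C(U')$ for $|U'|<|C|$ by the induction hypothesis, and it preserves the other values of $c_C$ by the construction, except possibly when $(C,U',X\setminus(C\cup U'))$ is even. By Lemmas~\ref{l:low} and~\ref{l:mid}, $U^h\in U^{G_C}$, as required.

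Reordering the parts commutes with the action. So $h$ belongs to the group $K$ preserving all $G$-orbits of uneven triples. By Lemma~\ref{l:tr}, each $K$-orbit of even triples contains at most two $G$-orbits. We give them different values, which completes the case $q=3$.

For $q>3$ we use induction on $q$. On the inputs in which the letter $q$ occupies exactly the set $C$, take the function constructed for $G_C$ acting on $X\setminus C$ with $q-1$ letters, again compatibly with $G$. By the case $C=\emptyset$, a permutation $h$ preserving $\varphi$ preserves all $G$-orbits on subsets. For a given $C$ we may therefore assume that $C^h=C$, and then the induction hypothesis applies. \hfill$\Box$

\section{Groups requiring three labels}\label{s:ex}

It remains to prove the last assertion of Theorem~\ref{main}. Let $n_i=4m_i$ and $m=m_1+\cdots+m_r$. Let $X$ consist of $m$ copies of a $4$-set, which we call blocks, and let $W=S_4\wr(S_{m_1}\times\cdots\times S_{m_r})$.

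Identify the three partitions of the $4$-set into two pairs with $\Z_3$. Then $g\in S_4$ acts on them by $t\mapsto\varepsilon(g)t+\tau(g)$, where $\varepsilon$ is the sign. Let $G$ consist of those elements of $W$ whose components $g_1,\ldots,g_m$ lie in $A_4$ and satisfy $\sum\tau(g_i)=0$. Its orbit lengths are $n_1,\ldots,n_r$. For $m=1$ we get $K_4$.

Suppose that $U$ meets some block in a number of points other than $2$. The group $A_4$ is transitive on subsets of each size, and $\tau$ takes all values on the stabilizer in $A_4$ of a subset of size other than $2$. Hence $U^G=U^W$. If $U$ meets every block in two points, then it determines $t_1,\ldots,t_m\in\Z_3$. These sets form three $G$-orbits, according to the value of $s(U)=\sum t_i$.

A permutation preserving all $G$-orbits on subsets lies in $W$. It also preserves $s$, which forces $\varepsilon(g_i)=1$ for all $i$ and $\sum\tau(g_i)=0$. So $G$ is orbit closed.

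On the other hand, in a $G$-invariant labeling with two labels, two distinct values $s_1,s_2$ of $s$ have the same label. Take an element of $W$ with all $\varepsilon(g_i)=-1$ and $\sum\tau(g_i)=s_1+s_2$. It interchanges the two corresponding orbits and preserves all the others. Thus it preserves the labeling and does not belong to $G$. So $G$ is not a relation group. \hfill$\Box$

\medskip
There are other exceptions. The group $PSL(2,7)$ of degree $8$ is $3$-homogeneous and has orbits of sizes $14$, $14$ and $42$ on $4$-sets. Each small orbit is a Steiner quadruple system with automorphism group $AGL(3,2)$, and the large one is preserved by $PGL(2,7)$. So $PSL(2,7)$ is not a relation group. It is orbit closed, being the intersection of the two copies of $AGL(3,2)$. This example appears to have been overlooked in \cite[Corollary 4.3]{DS}. We have not classified the exceptions among the groups whose orbit lengths are all divisible by $4$.

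\end{document}
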